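\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\Gpdp}{\mathsf{Gpd}^*}
\newcommand{\Dis}{\mathsf{Dis}}
\newcommand{\Con}{\mathsf{Con}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coim}{Coim}
\DeclareMathOperator{\Map}{Map}

\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{pon}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
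\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Puppe-exact and abelian categories in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dupont constructed the long exact sequence of homology in abelian groupoid enriched categories. We give a necessary and sufficient condition for this sequence to exist, valid whenever the two constructions of homology agree. The condition involves neither products nor addition, and it holds in every Puppe-exact groupoid enriched category.

We also prove that Puppe-exactness and binary products imply additivity and regularity, as Dupont asked, and we determine all abelian groupoid enriched categories: each is described by a torsion pair in the heart of a t-structure. These results hold for $(n,1)$-categories for every $n$, with a second t-structure in place of the torsion pair. Finally, every 2-Puppe-exact groupoid enriched category is Puppe-exact and good, and its discrete objects form an abelian category, although it need not be preadditive.
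\end{abstract}

\section*{Introduction}

\subsection*{Abelian categories in dimension 2}

Dupont's thesis \cite{D} contains two versions of the notion of abelian category for categories enriched in groupoids. The \emph{2-abelian} $\Gpd$-categories are modelled on symmetric 2-groups. The \emph{abelian} $\Gpd$-categories form a larger class, which also contains the ordinary abelian categories. Each notion has a variant without products, called \emph{2-Puppe-exact} and \emph{Puppe-exact} respectively. The four main theorems of the thesis are the following.
\begin{itemize}
\item[(A)] A 2-abelian $\Gpd$-category is additive.
\item[(B)] Its discrete objects and its connected objects form equivalent abelian categories.
\item[(C)] In an abelian $\Gpd$-category, an extension of chain complexes has a long exact sequence of homology.
\item[(D)] A 2-abelian $\Gpd$-category is abelian.
\end{itemize}

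Later work has concentrated on the 2-abelian side. Stefanich \cite{St} introduced an analogue of 2-abelian $\Gpd$-categories for additive $(n,1)$-categories, and proved Tierney and Freyd--Mitchell theorems for it. His categories are the extended hearts $\D_{[0,n-1]}$ of t-structures; see Mochizuki \cite{Mo} and Plogmann \cite{Pl} for the dg version. These results assume additivity, and they leave out the abelian $\Gpd$-categories which are neither 2-abelian nor ordinary categories.

We strengthen each of (A)--(D). Call a pointed $\infty$-category with kernels and cokernels \emph{Puppe-exact} if every arrow is a normal epimorphism followed by a normal monomorphism with zero kernel, and dually. Call it \emph{abelian} if it also has binary products. In dimension 2 these turn out to be Dupont's notions.

\subsection*{Additivity}

Dupont asks whether additivity and regularity follow from Puppe-exactness and the existence of finite products and coproducts. He also leaves open whether his abelian $\Gpd$-categories are additive. Both answers are positive (Theorem~\ref{additive} and Corollary~\ref{dupontabelian}).

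\begin{thmintro}
A Puppe-exact $\infty$-category with binary products is additive, and its normal epimorphisms are stable under pullback. In particular, a $\Gpdp$-category is abelian in Dupont's sense if and only if it is Puppe-exact and has binary products, and it is then additive.
\end{thmintro}

It follows that ``additive'' can be weakened to ``pointed'' in Stefanich's definition (Corollary~\ref{stefanich}).

\subsection*{Discrete and connected objects}

The second result describes all abelian $\infty$-categories (Proposition~\ref{interval}, Theorem~\ref{realisation} and Corollary~\ref{torsion}).

\begin{thmintro}
Up to equivalence, the small abelian $\infty$-categories are the intersections $\C=\D_{\geq0}\cap\D'_{\leq0}$, for two t-structures on a small stable $\infty$-category $\D$ with $\D'_{\geq0}\subseteq\D_{\geq0}$. The two hearts are $\Dis(\C)$ and $\Con(\C)$.

The small abelian $\Gpd$-categories are those of the form
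\[
\{X\in\D_{[0,1]}\mid H_1X\in\mathcal F\},
\]
where $(\mathcal T,\mathcal F)$ is a torsion pair in the heart of a bounded t-structure. Thus $\Dis(\C)$ and $\Con(\C)$ are abelian, and the second is a Happel--Reiten--Smal{\o} tilt of the first.
\end{thmintro}

Ordinary abelian categories are the case $\mathcal F=0$, and 2-abelian $\Gpd$-categories are the case $\mathcal T=0$. Every other torsion pair gives an example of the kind whose existence Dupont asked about. Extended hearts are the case where the second t-structure is a shift of the first. In dimension 1 there is a related description of quasi-abelian categories as intersections of two hearts; see Fiorot \cite{Fi} and the references there.

\subsection*{Homology}

The long exact sequence is due to del R\'io, Mart\'inez-Moreno and Vitale \cite{RMV} for symmetric 2-groups. Nakaoka proved it for relatively exact 2-categories \cite{N1}, which are abelian in Dupont's sense \cite{N2}. Dupont's proof uses pullbacks and pushouts along arbitrary arrows. He defines homology, however, in the much larger class of \emph{homological} $\Gpdp$-categories. We show that these are exactly the ones where the two dual constructions of homology agree, and we find the precise condition for the long sequence to be exact (Theorems~\ref{puppeintegral} and~\ref{les}).

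\begin{thmintro}
Let $\C$ be a homological $(n,1)$-category. Every extension of chain complexes in $\C$ has a long exact sequence of homology if and only if arrows with zero cokernel are stable under pullback along kernels, and dually. This is the case if $\C$ is Puppe-exact. For bounded complexes, the same holds when $n=\infty$.
\end{thmintro}

The criterion also applies to internal groupoids in any abelian category, with no axiom of choice (Example~\ref{baezcrans}).

In dimension 1, Grandis \cite{G1} studied the homology sequence in homological categories, under additional hypotheses on the complexes. Caviglia, Mesiti and Van der Linden \cite{CMV} recently proved a non-additive snake lemma in 2-categories. They allow non-invertible 2-arrows, but require a unique 2-arrow between parallel zero arrows, which excludes symmetric 2-groups.

\subsection*{2-Puppe-exactness}

The last result removes products from (B) and (D) (Theorem~\ref{twopuppe}).

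\begin{thmintro}
Every 2-Puppe-exact $\Gpdp$-category $\C$ is Puppe-exact and good, and $\Dis(\C)\simeq\Con(\C)$ is abelian.
\end{thmintro}

In the 2-abelian case, goodness can also be read off from Stefanich's embedding theorem. The general case is not covered by such an embedding: Example~\ref{notadditive} is 2-Puppe-exact and not preadditive. That example also shows that products are needed in Theorem~A. Theorems A and D, with Proposition~\ref{twocarac}, answer the three parts of the first open question of \cite{D}. For $\Gpdp$-categories we get the following implications, and none of them can be reversed.
\[
\xymatrix@R=18pt@C=20pt{
\text{2-abelian}\ar@{=>}[r]\ar@{=>}[d]&\text{abelian}\ar@{=>}[r]\ar@{=>}[d]&\text{additive}\\
\text{2-Puppe-exact}\ar@{=>}[r]&\text{Puppe-exact}\ar@{=>}[r]&\text{long exact sequence}\ar@{=>}[r]&\text{homological}}
\]

\subsection*{Warning}

We use the language of $\infty$-categories \cite{L}, and we regard a $\Gpdp$-category with a zero object as a pointed $(2,1)$-category. Kernels and cokernels are fibres and cofibres, which in dimension 2 are the kernels and cokernels of \cite{D}. We index t-structures homologically. Our use of the word ``abelian'' extends Dupont's and is wider than Stefanich's.

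\section{Puppe-exact and homological categories}

\begin{quote}\itshape
This section introduces the exactness conditions, establishes the implications between them, and compares them with those of \cite{D}.
\end{quote}

\subsection{Null sequences}

Throughout the paper, $\C$ is a pointed $\infty$-category in which every arrow $f\colon A\to B$ has a kernel $Kf$ and a cokernel $Qf$. We put
\[
\Omega B=\Ker(0\to B),\quad \Sigma A=\Coker(A\to0),\quad
\im f=\Ker(B\to Qf),\quad \coim f=\Coker(Kf\to A).
\]
A \emph{null sequence} $X\xrightarrow{a}Y\xrightarrow{b}Z$, or $(X,Y,Z)$ for short, is a commutative square
\begin{equation}\label{square}
\vcenter{\xymatrix@=18pt{X\ar[r]^a\ar[d]&Y\ar[d]^b\\0\ar[r]&Z.}}
\end{equation}
The nullhomotopy is thus part of the data. We speak of a \emph{kernel sequence} if the square is a pullback, a \emph{cokernel sequence} if it is a pushout, and an \emph{extension} if it is both. Kernels and cokernels of morphisms of null sequences are computed termwise. A morphism $(X,Y,Z)\to(0,W,W)$ amounts to an arrow $Z\to W$, and a morphism $(X,Y,Z)\to(W,W,0)$ to an arrow $Y\to W$.

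We use four classes of arrows:
\begin{itemize}
\item $\M$, the \emph{normal monomorphisms}, which are the first arrows of extensions;
\item $\E$, the \emph{normal epimorphisms}, which are the second arrows of extensions;
\item $\M_0$, the arrows with zero kernel (``fully 0-faithful'' in \cite{D});
\item $\E_0$, the arrows with zero cokernel (``fully 0-cofaithful'').
\end{itemize}
An arrow in $\M_0\cap\E$ is the cokernel of an arrow from $0$, so it is an equivalence.

\begin{lemm}\label{pasting}
Let $A\xrightarrow{f}B\xrightarrow{g}C$ be arrows. The following statements and their duals hold.
\begin{enumerate}
\item $K(gf)\simeq A\times_BKg$, and $Kf\to K(gf)\to Kg$ is a kernel sequence. In particular, if $g\in\M_0$, then $Kf\to K(gf)$ is an equivalence.
\item The kernel of $Kf\to A$ is $\Omega B$.
\item If $f\simeq0$, then $Kf\to A$ is the projection of a product $A\times\Omega B$.
\item The kernel of a morphism between kernel sequences is a kernel sequence.
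\end{enumerate}
\end{lemm}
\begin{proof}
The first three statements are instances of the pasting law for pullbacks. The last holds because limits commute with limits.
\end{proof}

A null sequence $S$ as in \eqref{square} induces $a'\colon X\to Kb$ and $b'\colon Qa\to Z$. The kernel of $(X,Y,Qa)\to(0,Z,Z)$ is a null sequence $(X,Kb,Kb')$, which gives an arrow
\[
w_S\colon Qa'\longrightarrow Kb'.
\]
This is the canonical arrow from the cokernel of the kernels of \eqref{square} to the kernel of its cokernels. Its construction is therefore self-dual.

\subsection{Exactness conditions}

\begin{df}\label{defs}
We say that $\C$ is
\begin{enumerate}
\item \emph{factorisable} if, for every $f\colon A\to B$, the arrow $\coim f\to B$ is in $\M_0$ and the arrow $A\to\im f$ is in $\E_0$;
\item \emph{Puppe-exact} if it is factorisable, $\M_0\subseteq\M$ and $\E_0\subseteq\E$;
\item \emph{abelian} if it is Puppe-exact and has binary products;
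\item \emph{homological} if $w_S$ is an equivalence for every null sequence $S$;
\item \emph{integral} if it is homological and, for all composable $f$ and $g$,
\[
f\in\E_0\ \Rightarrow\ (K(gf)\to Kg)\in\E_0,\qquad
g\in\M_0\ \Rightarrow\ (Qf\to Q(gf))\in\M_0.
\]
\end{enumerate}
If $\C$ is homological, the object $H(S)=Qa'\simeq Kb'$ is the \emph{homology} of $S$. We call $S$ \emph{exact} if $H(S)\simeq0$, that is, if $a'\in\E_0$ or, equivalently, $b'\in\M_0$.
\end{df}

The word ``integral'' is borrowed from Rump's condition on additive categories \cite{R}. Condition 2 agrees with the description in the introduction: by Lemma~\ref{pasting}(1), a factorisation $f\simeq me$ with $e\in\E$ and $m\in\M_0$ is the one through $\coim f$.

The next lemma has a 2-dimensional counterpart in \cite[\S2.2.1]{D}.

\begin{lemm}\label{factor}
If $\C$ is factorisable, every kernel is in $\M$ and every cokernel is in $\E$. Conversely, if this holds and $\M$ and $\E$ are stable under composition, then $\C$ is factorisable.
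\end{lemm}
\begin{proof}
Write $f\simeq me$ with $e\colon A\to\coim f$. The arrow $Ke\to Kf$ is a retraction of the canonical arrow $Kf\to Ke$. So $Kf\to A$ is in $\M$ if and only if $Ke\to Kf$ is an equivalence. This is the case if $m\in\M_0$.

For the converse, write also $m\simeq m'e'$ with $e'\colon\coim f\to\coim m$. Both $Ke\to Kf$ and $Ke'\to Km$ are equivalences. Pulling the second back along $e$, we see that $K(e'e)\to Kf$ is an equivalence. Hence so is $Ke\to K(e'e)$. Since $e$ and $e'e$ are the cokernels of their kernels, $e'$ is an equivalence, and $Km\simeq Ke'\simeq0$. The remaining assertions are dual.
\end{proof}

\begin{lemm}\label{wlemma}
Let $\C$ be factorisable and let $S$ be a null sequence. The arrow $t\colon Kb\to Kb'$ is the pullback of $Y\to Qa$ along $Kb'\to Qa$, and $w_S$ is equivalent to $\coim t\to Kb'$. Moreover $w_S\in\M_0\cap\E_0$.
\end{lemm}
\begin{proof}
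Lemma~\ref{pasting}(1) gives the first claim and shows that $Kt\simeq\im a$. The null sequence $(X,Kb,Kb')$ maps to $(Kt,Kb,Kb')$ by the arrow $X\to\im a$, which is in $\E_0$. By the dual of Lemma~\ref{pasting}(1), the induced arrow $Qa'\to\coim t$ over $Kb'$ is an equivalence. Thus $w_S\in\M_0$, and dually $w_S\in\E_0$.
\end{proof}

By the definition of $w_S$, being homological can be restated as follows.
\begin{itemize}
\item[(H)] For every cokernel sequence $A\to B\xrightarrow{g}C$ and every $c\colon C\to C'$, the kernel $(A,K(cg),Kc)$ of $(A,B,C)\to(0,C',C')$ is a cokernel sequence.
\end{itemize}

\begin{pon}\label{homprops}
If $\C$ is homological, the following statements and their duals hold.
\begin{enumerate}
\item $\C$ is factorisable.
\item The pullback of an arrow of $\E$ along a kernel is in $\E$, and the pullback square is also a pushout.
\item $\E$ is stable under composition.
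\end{enumerate}
\end{pon}
\begin{proof}
For $S=(Kf,A,B)$, the domain of $w_S$ is $0$ and its codomain is $\Ker(\coim f\to B)$. With the dual argument, this gives 1.

Let $g\colon B\to C$ be in $\E$ and let $c\colon C\to C'$ be any arrow. Consider the pullback squares
\[
\xymatrix@=18pt{Kg\ar[r]\ar[d]&K(cg)\ar[r]\ar[d]&B\ar[d]^g\\
0\ar[r]&Kc\ar[r]\ar[d]&C\ar[d]^c\\
&0\ar[r]&C'.}
\]
The upper rectangle is a pushout, and so is the upper left square, by (H). Hence $K(cg)\to Kc$ is in $\E$ and the upper right square is a pushout. This is 2. If $c\in\E$, the lower square is a pushout as well. Then so is the right rectangle, and $cg\in\E$.
\end{proof}

\begin{thm}\label{puppeintegral}
Every Puppe-exact $\infty$-category is homological and integral.
\end{thm}
\begin{proof}
By Lemma~\ref{wlemma}, $w_S\in\M_0\cap\E_0\subseteq\M_0\cap\E$, so $w_S$ is an equivalence. If $f\in\E_0$, then $f\in\E$. By Proposition~\ref{homprops}(2), $f$ is a pushout of $K(gf)\to Kg$, so the latter also has zero cokernel. The other half is dual.
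\end{proof}

\subsection{Comparison in dimension 2}

\begin{pon}\label{comparison}
For a $\Gpdp$-category, ``homological'', ``Puppe-exact'' and ``exact sequence'' have the same meaning here as in \cite{D}.
\end{pon}
\begin{proof}
In \cite[Definition 150]{D}, $\C$ is homological if kernels and cokernels are normal, $\E$ is stable under pullback along $\M$, and dually. These conditions follow from ours by Lemma~\ref{factor} and Proposition~\ref{homprops}. Conversely, they imply factorisability, as noted after that definition. In Lemma~\ref{wlemma} we then have $t\in\E$, so $w_S$ is an equivalence. The notions of exactness agree by \cite[Corollary 154]{D}.

By \cite[Proposition 159]{D}, $\C$ is Puppe-exact in Dupont's sense if and only if it is homological and every arrow of $\M_0\cap\E_0$ is an equivalence. Our definition implies this, by Theorem~\ref{puppeintegral}. Conversely, such a $\C$ is factorisable, and $\M_0\subseteq\M$ and $\E_0\subseteq\E$ by \cite[Proposition 156]{D} and its dual.
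\end{proof}

\section{Long exact sequence of homology}

\begin{quote}\itshape
We prove the snake lemma in integral categories, using only kernels and cokernels. We then define the homology of a chain complex in any dimension and prove Theorem~C.
\end{quote}

As in \cite{D}, a long sequence is \emph{exact} if each pair of consecutive arrows is equipped with a nullhomotopy which makes it an exact null sequence.

\subsection{Triangle lemma and snake lemma}

For abelian $\Gpd$-categories, the two results of this subsection are contained in \cite[Propositions 171 and 175]{D}. Dupont, following Beyl and Fay--Hardie--Hilton, derives the second from the first and from a two-square lemma. We replace the two-square lemma by (H).

\begin{lemm}[Triangle lemma]\label{triangle}
Let $\C$ be integral and let $A\xrightarrow{f}B\xrightarrow{g}C$ be arrows. The kernel
\[
K(gf)\to Kg\to Qf
\]
of $(A,B,Qf)\to(C,C,0)$ is exact. Dually, $Kg\to Qf\to Q(gf)$ is exact.
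\end{lemm}
\begin{proof}
Write $f\simeq me$ with $e\colon A\to\im f$ in $\E_0$. The given morphism factors through the kernel sequence $(\im f,B,Qf)$. By Lemma~\ref{pasting}(4), $K(gm)\to Kg\to Qf$ is a kernel sequence. The comparison arrow is therefore $K(gme)\to K(gm)$, which is in $\E_0$ by integrality.
\end{proof}

\begin{pon}[Snake lemma]\label{snake}
Let $\C$ be integral. Consider a morphism from a cokernel sequence to a kernel sequence:
\[
\xymatrix@=20pt{A\ar[r]^f\ar[d]_a&B\ar[r]^g\ar[d]^b&C\ar[d]^c\\
A'\ar[r]_{f'}&B'\ar[r]_{g'}&C'.}
\]
Then there is an exact sequence
\[
Ka\to Kb\to Kc\xrightarrow{\ d\ }Qa\to Qb\to Qc,
\]
whose first and last null sequences are the kernel and the cokernel of the given morphism.
\end{pon}
\begin{proof}
Consider the composite $(A,B,C)\to(A',B',C')\to(0,C',C')$. Its kernel is a null sequence
\[
A\xrightarrow{\ i\ }P\to Kc,\qquad P=K(cg)\simeq K(g'b),
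\]
which is a cokernel sequence by (H). The kernel of the second morphism is $(A',A',0)$, since $A'\simeq Kg'$. The induced morphism $(A,P,Kc)\to(A',A',0)$ corresponds to the canonical arrow $p\colon K(g'b)\to Kg'$. Its kernel is $(Ka,Kb,Kc)$, by Lemma~\ref{pasting}(1) applied to null sequences. So $a\simeq pi$, and we have an equivalence of null sequences
\[
(Ka,Kb,Kc)\simeq(K(pi),Kp,Qi).
\]
Let $d$ be the canonical arrow $Qi\to Q(pi)$. The two halves of the triangle lemma for $i$ and $p$ give exactness at $Kb$ and at $Kc$.

By the dual of Lemma~\ref{pasting}(1), $Qi\xrightarrow{d}Qa\to Qp$ is a cokernel sequence. The morphism of arrows $(f,f')\colon a\to b$ factors through $p$, so $Qa\to Qb$ factors as $Qa\to Qp\to Qb$. This makes $Kc\to Qa\to Qb$ a null sequence, which is exact if and only if $Qp\to Qb$ is in $\M_0$. The latter says that $K(g'b)\to Kg'\to Qb$ is exact, and this is the triangle lemma for $b$ and $g'$.

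Exactness at $Qb$ is dual to exactness at $Kb$.
\end{proof}

\subsection{Chain complexes}

We use the cubical description of coherent chain complexes; see for instance \cite[Appendix B]{CC}. A \emph{complex on $[p,q]$} is a functor from the poset of subsets of $\{p,\dots,q-1\}$ to $\C$ which vanishes outside the initial segments. Its value on $\{p,\dots,n-1\}$ is written $A_n$. Thus a complex on $[p,p+1]$ is an arrow, and a complex on $[p,p+2]$ is a null sequence.

A \emph{chain complex} $A$ is defined in the same way on the poset of subsets of $\Z$ which differ from $\{i\mid i<0\}$ by a finite set. It restricts to a complex $A[p,q]$ on each interval. It is \emph{bounded} if almost all $A_n$ vanish. An \emph{extension} of chain complexes is a null sequence which is an extension in each degree.

For a complex on $[p,q]$, let $L$ be the operation of taking cokernels in the direction $p$, and $R$ that of taking kernels in the direction $q-1$. They give complexes
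\[
\Coker(A_p\to A_{p+1})\to A_{p+2}\to\dots\to A_q,\qquad
A_p\to\dots\to A_{q-2}\to\Ker(A_{q-1}\to A_q)
\]
on $[p+1,q]$ and $[p,q-1]$ respectively.

\begin{lemm}\label{windows}
Let $A$ be a chain complex. Assume that $A$ is bounded, or that $\C$ is an $(r,1)$-category with $r<\infty$. For $m<n$, the complex
\[
A\langle m,n\rangle=L^{m-p}R^{q-n}A[p,q]
\]
is independent of $p\ll m$ and $q\gg n$, up to natural equivalence. Moreover, there are natural equivalences $LA\langle m-1,n\rangle\simeq A\langle m,n\rangle\simeq RA\langle m,n+1\rangle$.
\end{lemm}
\begin{proof}
Consider a complex on $[p,q]$ with $q-p\geq3$. Each face in the directions $p$ and $q-1$ is a null sequence $(X,Y,Z)$ with $X\simeq0$ or $Z\simeq0$. For such a sequence $w$ is an equivalence, so $LR\simeq RL$ on these complexes.

Next, $RA[p,q+1]$ is the kernel of a morphism from $A[p,q]$ to the complex whose last term is $A_{q+1}$ and whose other terms vanish. The functor $R^k$ preserves kernels, and it turns the latter complex into one whose only possibly non-zero term is $\Omega^kA_{q+1}$. Hence $R^{k+1}A[p,q+1]\to R^kA[p,q]$ is an equivalence whenever $\Omega^kA_{q+1}\simeq0$. For $k=q-n$ and $q$ large, this holds under either hypothesis, since $\Omega^r\simeq0$ in an $(r,1)$-category.

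Independence of $p$ follows by duality and $LR\simeq RL$. The last assertion also follows from $LR\simeq RL$.
\end{proof}

In particular, $A\langle n,n+1\rangle$ is an arrow
\[
h_n\colon Q_n(A)\to Z_{n+1}(A),
\]
natural in $A$. The functor $Q_n$ is an iterated cokernel, so it preserves cokernel sequences. Dually, $Z_{n+1}$ preserves kernel sequences. If $\C$ is homological, we define $H_n(A)$ as the homology of the null sequence $A\langle n-1,n+1\rangle$. By Lemma~\ref{windows}, there are natural equivalences
\begin{equation}\label{hn}
H_n(A)\simeq\Ker h_n,\qquad H_{n+1}(A)\simeq\Coker h_n.
\end{equation}
For $r=1$ this is the usual homology. For $r=2$, the objects $Q_n$ and $Z_{n+1}$ are the relative cokernel and the relative kernel, and $h_n$ and $H_n$ are those of \cite[\S3.4.1]{D}.

\subsection{The long sequence}

\begin{thm}\label{les}
Let $\C$ be homological. The following conditions are equivalent:
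\begin{enumerate}
\item $\C$ is integral;
\item the conclusion of the snake lemma holds for every morphism from a cokernel sequence to a kernel sequence;
\item for every extension $A\to B\to C$ of bounded chain complexes, the induced null sequences of homology fit into an exact sequence
\[
\cdots\to H_n(A)\to H_n(B)\to H_n(C)\to H_{n+1}(A)\to H_{n+1}(B)\to\cdots.
\]
\end{enumerate}
If $\C$ is an $(r,1)$-category with $r<\infty$, the word ``bounded'' can be omitted in 3.
\end{thm}
\begin{proof}
\emph{1 $\Rightarrow$ 2.} This is Proposition~\ref{snake}.

\emph{2 $\Rightarrow$ 3.} Under either hypothesis of Lemma~\ref{windows}, $h_n$ is a morphism from the cokernel sequence $(Q_nA,Q_nB,Q_nC)$ to the kernel sequence $(Z_{n+1}A,Z_{n+1}B,Z_{n+1}C)$. By \eqref{hn}, the resulting six-term sequences join up to give the long sequence.

\emph{3 $\Rightarrow$ 1.} Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be arrows with $f\in\E_0$. Since $\C$ is factorisable, we have a morphism of extensions
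\[
\xymatrix@=20pt{K(gf)\ar[r]\ar[d]_a&X\ar[r]\ar[d]^f&\coim(gf)\ar[d]^c\\
Kg\ar[r]&Y\ar[r]&\coim g.}
\]
The arrows from the two coimages to $Z$ are in $\M_0$, so $Kc\simeq0$ by Lemma~\ref{pasting}(1). Regard the columns as complexes concentrated in degrees $0$ and $1$. For such a complex, $H_0$ is the kernel and $H_1$ is the cokernel. Hence there is an exact sequence $Kc\to Qa\to Qf$. Its outer terms vanish, so its homology is $Qa$, and $Qa\simeq0$. The other half of integrality is dual.
\end{proof}

\section{Additivity and regularity}

\begin{quote}\itshape
In this section we prove Theorem~A. As in dimension 1 \cite[\S1.59]{FS}, subtraction comes from the cokernel of the diagonal. The first step is to show that the diagonal is normal, although its kernel need not vanish.
\end{quote}

\begin{lemm}\label{split}
If $\C$ is Puppe-exact, every split monomorphism is in $\M$ and every split epimorphism is in $\E$.
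\end{lemm}
\begin{proof}
Let $s\colon A\to B$ have a retraction. Then $v\colon A\to\im s$ also has a retraction, so $k\colon Kv\to A$ is null. Since $v\in\E_0\subseteq\E$, the arrow $v$ is the cokernel of $k$. By the duals of Lemma~\ref{pasting}(2) and (3), $\Sigma Kv\simeq Qv\simeq0$, and $v$ is the inclusion $A\to A\sqcup\Sigma Kv$. So $v$ is an equivalence and $s\in\M$. The second claim is dual.
\end{proof}

\begin{thm}\label{additive}
Let $\C$ be Puppe-exact, with binary products or with binary coproducts. Then $\C$ is additive and has finite limits and colimits. The classes $\E$ and $\E_0$ are stable under pullback, and $\M$ and $\M_0$ are stable under pushout.
\end{thm}
\begin{proof}
By duality we may assume that $\C$ has binary products. Write $p_1,p_2$ for the projections of a product, and put $i_1=(1,0)$ and $i_2=(0,1)$. The arrow $i_1$ is the kernel of the split epimorphism $p_2$. By Lemma~\ref{split}, $(i_1,p_2)$ is an extension, and likewise $(i_2,p_1)$.

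\emph{The cokernel of the diagonal.} By Lemma~\ref{split}, each object $Y$ gives an extension
\[
Y\xrightarrow{\ \Delta\ }Y\times Y\xrightarrow{\ q\ }W.
\]
Put $\theta_j=qi_j$. By Lemma~\ref{pasting}(1), both $K(qi_1)$ and $K(p_2\Delta)$ are the pullback of $i_1$ and $\Delta$. Dually, both $Q(qi_1)$ and $Q(p_2\Delta)$ are the pushout of $q$ and $p_2$. Since $p_2\Delta\simeq1_Y$, we get $\theta_1\in\M_0\cap\E_0$. So $\theta_1$ is an equivalence, and similarly $\theta_2$.

\emph{Products are coproducts.} Fix $A$ and $B$, and consider
\[
\rho_Y=(i_1^*,i_2^*)\colon\Map(A\times B,Y)\to\Map(A,Y)\times\Map(B,Y).
\]
The fibre of $i_1^*$ over $0$ is $\Map(B,Y)$, embedded by $p_2^*$, and $i_2^*p_2^*$ is the identity. So the fibre of $\rho_Y$ over $(0,0)$ is contractible, for every $Y$. In other words, the naturality square of $\rho$ at any arrow with domain $0$ is a pullback.

The source and the target of $\rho$ preserve limits in $Y$, and $\Delta$ is a pullback of $0\to W$. By the pasting law, the naturality square of $\rho$ at $\Delta$ is therefore a pullback. This says that $\rho_Y$ induces an equivalence on all path spaces.

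Given $u\colon A\to W$ and $v\colon B\to W$, the arrow $q\circ(\theta_1^{-1}u\times\theta_2^{-1}v)$ is sent to $(u,v)$ by $\rho_W$. Since $W\simeq Y$, the map $\rho_Y$ is surjective on components. So it is an equivalence.

\emph{Additivity.} The homotopy category now has biproducts, and in it $\Delta=i_1+i_2$. Hence $\theta_1+\theta_2=q\Delta=0$, and $\theta_1^{-1}\theta_2$ is an opposite of $1_Y$. Thus $\C$ is additive.

\emph{Regularity.} Let $e\colon A\to B$ and $g\colon B'\to B$ be arrows. The graph $(g,1)\colon B'\to B\times B'$ is a split monomorphism, hence a kernel. So the pullback of $e\times1_{B'}$ along it exists, by Lemma~\ref{pasting}(1). This is the pullback $e'$ of $e$ along $g$.

Assume $e\in\E$. Since products are coproducts, $e\times1_{B'}$ is a pushout of $e$. It is therefore a cokernel, and lies in $\E$. By Proposition~\ref{homprops}(2), $e'\in\E$. Moreover $Qe'\simeq\Sigma Ke'\simeq\Sigma Ke\simeq Qe$, so $e'\in\E_0$ if $e\in\E_0$. The dual statements hold because $\C$ has binary coproducts.
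\end{proof}

\begin{coro}\label{dupontabelian}
A $\Gpdp$-category is abelian in the sense of \cite[Definition 165]{D} if and only if it is Puppe-exact and has binary products. It is then additive.
\end{coro}
\begin{proof}
That definition requires finite products and coproducts, the normality of 0-monomorphisms and 0-epimorphisms, and the stability properties of Theorem~\ref{additive}. It implies Puppe-exactness by \cite[Proposition 166]{D}. Conversely, the normality conditions hold in every Puppe-exact $\Gpdp$-category by \cite[Proposition 156]{D}, and Theorem~\ref{additive} gives the rest. Finally, a $\Gpd$-category with finite biproducts and additive homotopy category is additive in Dupont's sense \cite[\S5.2.5]{D}.
\end{proof}

\begin{coro}\label{stefanich}
Let $\C$ be a pointed $(n,1)$-category with finite limits and colimits, where $1\leq n<\infty$. Assume that every $(n-2)$-truncated arrow is the kernel of its cokernel, and dually. Then $\C$ is abelian, and in particular additive.
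\end{coro}
\begin{proof}
A kernel is a pullback of an arrow $0\to B$, so it is $(n-2)$-truncated. Hence $\M$ is the class of $(n-2)$-truncated arrows; it contains the kernels and is stable under composition. The dual holds for $\E$, so $\C$ is factorisable by Lemma~\ref{factor}.

An arrow $m\in\M_0$ is right orthogonal to all arrows $X\to0$, hence to their pushouts, hence to $\E$. Every codiagonal $X\sqcup X\to X$ is in $\E$, because the diagonal of an $(n-1)$-truncated space is $(n-2)$-truncated. Orthogonality to the codiagonals means that $m$ is $(-1)$-truncated. So $\M_0\subseteq\M$, and dually $\E_0\subseteq\E$.
\end{proof}

\section{Discrete and connected objects}

\begin{quote}\itshape
We prove Theorem~B. The discrete and the connected objects of an abelian $\infty$-category are the hearts of two t-structures on its stable hull, and the category is recovered from these t-structures.
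\end{quote}

For abelian $\C$, put $\Dis(\C)=\{X\mid\Omega X\simeq0\}$ and $\Con(\C)=\{X\mid\Sigma X\simeq0\}$. By additivity, $X\in\Dis(\C)$ if and only if all spaces $\Map(Y,X)$ are discrete, and dually. So these are the discrete and connected objects of \cite{D}.

In a stable $\infty$-category $\D$, we write $[1]$ for the shift, and keep $\Omega$ and $\Sigma$ for the functors of $\C$. For classes of objects $\mathcal X$ and $\mathcal Y$, the class $\mathcal X*\mathcal Y$ consists of the middle terms of cofibre sequences $X\to E\to Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative. We write $\langle-\rangle$ for closure under extensions.

\subsection{Pairs of t-structures}

\begin{pon}\label{interval}
Let $(\D_{\geq0},\D_{\leq0})$ and $(\D'_{\geq0},\D'_{\leq0})$ be t-structures on a stable $\infty$-category $\D$, with $\D'_{\geq0}\subseteq\D_{\geq0}$. Then $\C=\D_{\geq0}\cap\D'_{\leq0}$ is abelian. Its kernels are obtained by applying $\tau_{\geq0}$ to fibres, and its extensions are the cofibre sequences of $\D$ with terms in $\C$. The hearts of the two t-structures are $\Dis(\C)$ and $\Con(\C)$.
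\end{pon}
\begin{proof}
The hypothesis is equivalent to $\D_{\leq0}\subseteq\D'_{\leq0}$. So the situation is self-dual, and both hearts lie in $\C$. Clearly $\C$ has finite products.

Let $f\colon X\to Y$ be in $\C$, with fibre $F$ in $\D$. Then $F\in\D_{\geq-1}\cap\D'_{\leq0}$. Put $K=\tau_{\geq0}F$. There is a cofibre sequence $K\to F\to M[-1]$ with $M$ in the first heart. Since $\D'_{\leq0}$ is closed under fibres, $K\in\C$, and $K$ is the kernel of $f$ in $\C$. Cokernels exist dually.

Let $I$ be the cofibre of $K\to X$. We have cofibre sequences
\[
K\to X\to I,\qquad I\to Y\to M.
\]
The first gives $I\in\D_{\geq0}$ and the second gives $I\in\D'_{\leq0}$. So both are extensions in $\C$, and $I=\coim f$. The kernel of $I\to Y$ is $\tau_{\geq0}(M[-1])\simeq0$. If $f\in\M_0$, then $X\simeq I$, so $f\in\M$. With the dual argument, this shows that $\C$ is Puppe-exact. Every extension in $\C$ has the form $Kf\to X\to\coim f$, so it is a cofibre sequence.

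Finally, $\Omega X=\tau_{\geq0}(X[-1])$ vanishes if and only if $X\in\D_{\leq0}$. This identifies $\Dis(\C)$, and $\Con(\C)$ is dual.
\end{proof}

For the converse we use a theorem of Klemenc \cite[Theorem 1]{K}. An \emph{exact $\infty$-category} is an additive $\infty$-category with two subcategories, of cofibrations and of fibrations, which satisfy the following conditions and their duals:
\begin{enumerate}
\item every arrow $0\to X$ is a cofibration;
\item pushouts of cofibrations exist and are cofibrations;
\item the pullback square of a fibration and a cofibration is a pushout, and its other two sides are again a fibration and a cofibration.
\end{enumerate}
The theorem says that a small exact $\infty$-category embeds fully faithfully in a small stable $\infty$-category, its \emph{stable hull}. The image is closed under extensions, and the embedding preserves and reflects exact sequences.

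The reordering of extensions in the next proof follows the method of \cite[\S1.3]{BBD}.

\begin{thm}\label{realisation}
Every small abelian $\infty$-category $\C$ is of the form described in Proposition~\ref{interval}. If $\C$ is an $(n,1)$-category with $n<\infty$, the t-structures can be chosen bounded, with $\D_{\geq n-1}\subseteq\D'_{\geq0}\subseteq\D_{\geq0}$.
\end{thm}
\begin{proof}
By Proposition~\ref{homprops} and Theorem~\ref{additive}, $(\C,\M,\E)$ is an exact $\infty$-category. Let $\D$ be its stable hull, which is generated by $\C$ under shifts and extensions. Put $\A=\Dis(\C)$ and
\[
\cU=\langle\,\C[i]\mid i\geq0\,\rangle,\qquad \cV=\langle\,\A[-j]\mid j\geq1\,\rangle.
\]
For $X\in\C$, $M\in\A$ and $k\geq1$, we have
\begin{equation}\label{vanish}
\pi_0\Map_\D(X[k],M)=\pi_k\Map_\C(X,M)=0.
\end{equation}
So every arrow from an object of $\cU$ to an object of $\cV$ is null.

\emph{Fibres of arrows of $\C$.} We claim that
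\begin{equation}\label{key}
\C[-1]*\C\subseteq\C*\A[-1].
\end{equation}
An object $F$ of the left side is the fibre in $\D$ of an arrow $f$ of $\C$. Write $f\simeq me$ with $e\in\E$ and $m\in\M_0\subseteq\M$. The fibres of $e$ and $m$ in $\D$ are $Ke$ and $(Qm)[-1]$. So there is a cofibre sequence $Ke\to F\to(Qm)[-1]$. By Lemma~\ref{pasting}(2), $\Omega Qm\simeq Km\simeq0$, which proves the claim.

\emph{Reordering.} For all $i\geq0$ and $j\geq1$, we have
\[
\A[-j]*\C[i]\subseteq\C[i]*\A[-j].
\]
For $(i,j)=(0,1)$, this follows from \eqref{key}. In the other cases the extension splits, by \eqref{vanish} with $k=i+j-1$. Applying these inclusions repeatedly, and using $\C*\C=\C$, we get
\[
\langle\cU,\cV\rangle=\cU*\cV,\qquad\langle\C,\cV\rangle=\C*\cV.
\]
By \eqref{key}, $\C[-1]\subseteq\langle\C,\cV\rangle$. So $\langle\C,\cV\rangle$ is stable under $[-1]$, and
\begin{equation}\label{negative}
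\langle\,\C[-i]\mid i\geq0\,\rangle\subseteq\C*\cV.
\end{equation}
Thus $\cU*\cV$ is closed under extensions and contains all shifts of $\C$. Hence it is equal to $\D$.

\emph{The two t-structures.} Since $\cU[1]\subseteq\cU$ and $\cV[-1]\subseteq\cV$, we have a t-structure with $\D_{\geq0}=\cU$ and $\D_{\leq-1}=\cV$. Dually, we have a t-structure with
\[
\D'_{\leq0}=\langle\,\C[-i]\mid i\geq0\,\rangle,\qquad
\D'_{\geq0}=\langle\,\Con(\C)[j]\mid j\geq0\,\rangle\subseteq\D_{\geq0}.
\]
Clearly $\C\subseteq\D_{\geq0}\cap\D'_{\leq0}$. Conversely, \eqref{negative} shows that $\tau_{\geq0}X\in\C$ for every $X\in\D'_{\leq0}$. So $\C=\D_{\geq0}\cap\D'_{\leq0}$.

If $\C$ is an $(n,1)$-category, then $\tau_{\geq0}(X[-n])\simeq\Omega^nX\simeq0$ for $X\in\C$, so $\C\subseteq\D_{[0,n-1]}$. Hence $\D'_{\leq0}\subseteq\D_{\leq n-1}$, which is equivalent to $\D_{\geq n-1}\subseteq\D'_{\geq0}$. Both t-structures are bounded because $\C$ generates $\D$.
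\end{proof}

The pair of t-structures can be made unique. A \emph{bounded heart structure} on $\D$ is a pair $(\mathcal P,\mathcal N)$ of full subcategories closed under extensions, with the following properties: $\mathcal P$ is closed under finite colimits, $\mathcal N$ is closed under finite limits, $\D=\mathcal N*\mathcal P[1]$, and every object has a shift in $\mathcal P$ and a shift in $\mathcal N$. Saunier and Winges \cite{SW} prove that $\D\mapsto\mathcal P\cap\mathcal N$ is an equivalence from small stable $\infty$-categories with a bounded heart structure to small weakly idempotent complete exact $\infty$-categories. Its inverse is the stable hull.

\begin{coro}
Up to equivalence, small abelian $\infty$-categories correspond bijectively to small stable $\infty$-categories with two t-structures such that $\D'_{\geq0}\subseteq\D_{\geq0}$ and $(\D_{\geq0},\D'_{\leq0})$ is a bounded heart structure.
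\end{coro}
\begin{proof}
For such data, the exact structure induced on $\C=\D_{\geq0}\cap\D'_{\leq0}$ is $(\M,\E)$, by Proposition~\ref{interval}. So $\C$ determines the data, by \cite{SW}.

Conversely, an abelian $\C$ is weakly idempotent complete, since it has kernels. So its stable hull has a bounded heart structure with $\mathcal P\cap\mathcal N=\C$. Let $X\in\mathcal N\cap\mathcal P[-k]$ with $k\geq1$, and choose a cofibre sequence $X'\to X\to X''$ with $X'\in\mathcal N[-1]$ and $X''\in\mathcal P$. Closure under extensions gives $X''\in\C$ and $X'[1]\in\mathcal N\cap\mathcal P[1-k]$. By induction on $k$, $\mathcal N=\langle\C[-i]\mid i\geq0\rangle$, which is the class $\D'_{\leq0}$ of the previous proof. Dually, $\mathcal P=\D_{\geq0}$.
\end{proof}

\subsection{Abelian $\Gpd$-categories and torsion pairs}

Fix a t-structure with heart $\A$ and homology functors $H_i$. The t-structures with $\D_{\geq1}\subseteq\D'_{\geq0}\subseteq\D_{\geq0}$ correspond bijectively to the torsion pairs $(\mathcal T,\mathcal F)$ in $\A$, by the formulas
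\[
\mathcal T=\A\cap\D'_{\geq0},\qquad \D'_{\leq0}=\{X\in\D_{\leq1}\mid H_1X\in\mathcal F\};
\]
see \cite[Proposition I.2.1]{HRS} and \cite[Lemma 1.1.2]{Po}. The second heart is called the \emph{tilt} of $\A$.

\begin{coro}\label{torsion}
A small $\Gpd$-category is abelian if and only if it is equivalent to
\[
\C=\{X\in\D_{[0,1]}\mid H_1X\in\mathcal F\}
\]
for a torsion pair $(\mathcal T,\mathcal F)$ in the heart $\A$ of a bounded t-structure. In that case $\Dis(\C)=\A$, and $\Con(\C)$ is the tilt of $\A$. Moreover, $\C$ is equivalent to an ordinary category if and only if $\mathcal F=0$, and it is 2-abelian if and only if $\mathcal T=0$.
\end{coro}
\begin{proof}
Since $\D_{[0,1]}$ is a $(2,1)$-category, the first two assertions follow from Proposition~\ref{interval} and Theorem~\ref{realisation}. We have $\C=\Dis(\C)$ if and only if $\mathcal F=0$.

The class $\mathcal T$ is the intersection of the two hearts. In a 2-abelian $\Gpd$-category, a discrete object $X$ is equivalent to $\Omega\Sigma X$, so it vanishes if it is also connected. Hence $\mathcal T=0$ in that case. Conversely, if $\mathcal T=0$, then $\C=\D_{[0,1]}$. An arrow $f$ with $\Omega Kf\simeq0$ then has its cofibre in $\C$, so $f\in\M$. The dual also holds, and $\C$ is 2-abelian by Proposition~\ref{twocarac} below.
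\end{proof}

\section{2-Puppe-exact $\Gpdp$-categories}

\begin{quote}\itshape
We return to dimension 2, with no assumption on products. We characterise the 2-Puppe-exact $\Gpdp$-categories and prove Theorem~D.
\end{quote}

In this section $\C$ is a $(2,1)$-category, so $\Omega^2\simeq0\simeq\Sigma^2$. Put $\pi_0X=\Omega\Sigma X=\im(X\to0)$, with unit $\eta_X\colon X\to\pi_0X$. By \cite[Proposition 179]{D}, $\C$ is 2-Puppe-exact if and only if the following conditions and their duals hold.
\begin{itemize}
\item[(N)] If $\Omega Kf\simeq0$, then $f\in\M$.
\item[(N$'$)] Every $f\colon A\to B$ in $\M_0$ is the kernel of $B\to Qf\to\pi_0Qf$.
\end{itemize}
It is 2-abelian if it also has finite products and coproducts. Dupont asks how 2-Puppe-exactness is related to the condition of \cite[Remark 157]{D}. In terms of ordinary kernels and cokernels, that condition reads as follows.
\begin{itemize}
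\item[(R)] For a null sequence $X\xrightarrow{a}Y\xrightarrow{b}Z$, the arrow $a'\colon X\to Kb$ is in $\M_0$ if and only if $X\to Y\to\im b'$ is a kernel sequence.
\end{itemize}

\begin{lemm}\label{Npuppe}
If (N) and its dual hold, then $\C$ is Puppe-exact.
\end{lemm}
\begin{proof}
By Lemma~\ref{pasting}(2), every kernel $k$ satisfies $\Omega Kk\simeq0$. So $\M=\{f\mid\Omega Kf\simeq0\}$, and this class contains all kernels and $\M_0$. It is stable under composition, because $\Omega Kf\to\Omega K(gf)\to\Omega Kg$ is a kernel sequence. We conclude by duality and Lemma~\ref{factor}.
\end{proof}

\begin{pon}\label{twocarac}
The following conditions are equivalent:
\begin{enumerate}
\item $\C$ is 2-Puppe-exact;
\item (N) and its dual hold;
\item (R) and its dual hold.
\end{enumerate}
\end{pon}
\begin{proof}
\emph{1 $\Leftrightarrow$ 2.} It suffices to deduce (N$'$) from (N). If $f\in\M_0$, then $f\in\M$, so $\Omega Qf\simeq Kf\simeq0$. Applying (N) to $Qf\to0$ shows that $\eta_{Qf}$ is an equivalence, and (N$'$) follows.

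\emph{2 $\Rightarrow$ 3.} By Lemma~\ref{Npuppe}, $\C$ is Puppe-exact, hence homological. Let $a'\in\M_0$. Then $a'\in\M$, so $a\in\M$ by composition. Moreover $\Omega Kb'\simeq\Omega Qa'\simeq Ka'\simeq0$. Hence $b'\in\M$, that is, $Qa\simeq\im b'$. So $X\to Y\to\im b'$ is a kernel sequence. Conversely, if it is a kernel sequence, Lemma~\ref{pasting} gives a kernel sequence $X\to Kb\to\Omega Qb'$. Then $Ka'\simeq\Omega^2Qb'\simeq0$.

\emph{3 $\Rightarrow$ 2.} Let $f\colon A\to B$ satisfy $\Omega Kf\simeq0$. This means that $0\to Kf$ is in $\M_0$. By (R) for $(0,A,B)$, the arrow $A\to\im f$ is in $\M_0$. By (R) for $(A,B,Qf)$, we get $f\in\M$.
\end{proof}

A 2-Puppe-exact $\Gpdp$-category is \emph{good} if $\pi_0\colon\C\to\Dis(\C)$ and its dual preserve exact sequences. By \cite[Proposition 194]{D}, this holds if and only if $\pi_0$ sends fully faithful arrows to monomorphisms, and dually.

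\begin{thm}\label{twopuppe}
Let $\C$ be 2-Puppe-exact. Then $\C$ is Puppe-exact and good, and $\Dis(\C)\simeq\Con(\C)$ is an abelian category.
\end{thm}
\begin{proof}
By Lemma~\ref{Npuppe}, $\C$ is Puppe-exact, hence integral.

Let $f\colon A\to B$ be fully faithful. Then $f\in\M_0$, so $f$ is the kernel of $q\colon B\to Qf$, and $\eta_{Qf}$ is an equivalence as above. Thus $q\simeq g\eta_B$ for some $g\colon\pi_0B\to Qf$. Now $\eta_B\in\E_0$ by factorisability. By integrality, the arrow
\[
u\colon A=K(g\eta_B)\to Kg
\]
is in $\E_0$. By the dual of Lemma~\ref{pasting}(1), $\Sigma$ inverts the arrows of $\E_0$, so $\pi_0u$ is an equivalence. Since $g$ is an arrow between discrete objects, $Kg$ is discrete. Hence $\pi_0f$ is equivalent to $Kg\to\pi_0B$, which is a kernel in $\Dis(\C)$ and thus a monomorphism. With the dual argument, this shows that $\C$ is good.

By \cite[Theorem 191]{D}, $\Dis(\C)\simeq\Con(\C)$ is a Puppe-exact category. Let $X$ and $Y$ be discrete. By Lemma~\ref{pasting}(3), the kernel of the zero arrow $X\to\Sigma Y$ is a product $X\times\Omega\Sigma Y\simeq X\times Y$, and it is discrete. So $\Dis(\C)$ has binary products, and it is abelian by Theorem~\ref{additive}.
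\end{proof}

\section{Examples}

\begin{quote}\itshape
The first two examples satisfy Theorem~C without being abelian. The others separate the remaining notions.
\end{quote}

\begin{ex}[2-Puppe-exact, not preadditive]\label{notadditive}
Let $\mathcal S$ be the 2-abelian $\Gpd$-category of symmetric 2-groups. Call an arrow $f\colon X\to Y$ \emph{odd} if the symmetry $c_{fx,fx}$ differs from the identity for some object $x$. This property is invariant under isomorphism of arrows, and:
\begin{enumerate}
\item zero arrows are not odd, and if $gf$ is odd, so are $f$ and $g$;
\item if $k$ is faithful, $kf$ is odd if and only if $f$ is;
\item if $q$ is essentially surjective, $fq$ is odd if and only if $f$ is.
\end{enumerate}
Let $\C$ have the objects and arrows of $\mathcal S$. A 2-arrow $f\Rightarrow f'$ of $\C$ is a 2-arrow of $\mathcal S$ with a label in $\Z$, which must be $0$ unless $f$ is odd. Vertical composition adds the labels. Horizontal composition adds them if the composite arrow is odd, and gives the label $0$ otherwise. By 1, $\C$ is a $\Gpd$-category with a zero object.

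The inclusion $\mathcal S\to\C$ preserves kernels. Indeed, the fibre of $\C(W,X)\to\C(W,Y)$ over $0$ has the same objects $(x,\,fx\Rightarrow0)$ as in $\mathcal S$, and its arrows carry an arbitrary label exactly when $x$ is odd. Since $Kf\to X$ is faithful, 2 shows that this fibre is equivalent to $\C(W,Kf)$. In the same way, 3 shows that cokernels are preserved. So $\C$ inherits (N) and its dual from $\mathcal S$, and it is 2-Puppe-exact.

Let $X$ have $\pi_0X=\pi_1X=\Z/2$ and non-trivial symmetry. In the groupoid $\C(X,X)$, the automorphism group of $0$ is $\Z/2$, whereas that of $1_X$ is infinite. In a 2-group all automorphism groups are isomorphic. So $\C$ is not preadditive, and it has no fully faithful embedding in an abelian $\Gpd$-category.
\end{ex}

\begin{ex}[Integral, not Puppe-exact]\label{baezcrans}
Let $\A$ be an abelian category. The internal groupoids in $\A$ form the $\Gpd$-category $\A^2_+$ of complexes $[X_1\to X_0]$, chain maps and homotopies \cite[\S6.3]{D}. For $u\colon X\to Y$ we have
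\[
Ku=[X_1\to X_0\times_{Y_0}Y_1],\qquad Qu=[X_0\sqcup_{X_1}Y_1\to Y_0].
\]
For a null sequence $(X,Y,Z)$, both constructions of homology therefore give
\[
[X_0\sqcup_{X_1}Y_1\to Y_0\times_{Z_0}Z_1],
\]
and $w$ is the identity. So $\A^2_+$ is homological; this computation is due to Grandis \cite{G2}.

An arrow $u$ is in $\E_0$ if and only if its mapping cone has $H_0=H_1=0$, that is, if and only if $H_0u$ is invertible and $H_1u$ is an epimorphism. Let $u\in\E_0$ and $v\colon Y\to Z$. The homology of $Kv$ is that of the mapping fibre of $v$ in degrees $0$ and $1$. The arrow from the mapping fibre of $vu$ to that of $v$ has the same cone as $u$, up to homotopy. So it is invertible on $H_0$ and epimorphic on $H_1$, and $K(vu)\to Kv$ is in $\E_0$. With the dual argument, this shows that $\A^2_+$ is integral.

Thus the long exact sequence of homology exists in $\A^2_+$ for every $\A$. On the other hand, a non-split extension $A\to B\to C$ in $\A$ gives an arrow $[A\to B]\to[0\to C]$ in $\M_0\cap\E_0$ which is not an equivalence. In that case $\A^2_+$ is not Puppe-exact.
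\end{ex}

\begin{ex}[Homological, not integral]
The category of pointed sets is homological, since both constructions give $b^{-1}(*)/a(X)$. Let $f\colon\{*,1\}\to\{*,1,2\}$ be the inclusion, and let $g\colon\{*,1,2\}\to\{*,1\}$ send $1$ and $2$ to $1$. Then $g\in\M_0$, but $Qf\to Q(gf)$ is $\{*,2\}\to\{*\}$, which is not in $\M_0$.
\end{ex}

\begin{ex}[Abelian, with $\Dis(\C)\not\simeq\Con(\C)$]
Let $\D$ be the bounded derived $\infty$-category of the category $\A$ of finitely generated abelian groups. Take the torsion pair of finite groups and free groups. By Corollary~\ref{torsion}, the objects of $\D_{[0,1]}$ with $H_1$ free form an abelian $\Gpd$-category $\C$, which is neither ordinary nor 2-abelian. We have $\Dis(\C)=\A$, and the duality $\mathrm{RHom}(-,\Z[1])$ identifies $\Con(\C)$ with $\A^{\mathrm{op}}$. These categories are not equivalent, since $\A$ is noetherian and not artinian.
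\end{ex}

\begin{ex}[Normality alone is not enough]
Dupont calls $f\colon X\to Y$ a \emph{0-monomorphism} if $X\to\im f$ is in $\M_0$, and defines \emph{0-epimorphisms} dually. In dimension 1, the normality of these arrows implies Puppe-exactness. In dimension 2 it does not, even in the additive case.

Let $\C$ consist of the objects of $\D(\Z)_{[0,1]}$ whose $H_0$ is killed by $2$. Let $f\colon X\to Y$ be an arrow of $\C$, with fibre $F$ in $\D(\Z)$. Then $Qf=\tau_{\leq1}(F[1])$, and $Kf$ is the pullback of $\tau_{\geq0}F\to H_0F$ to the subgroup of elements killed by $2$.

The fibre of $X\to\im f$ is $(H_1F)[1]$, which lies in $\C$. The cofibre of $\coim f\to Y$ is $\operatorname{cofib}(Kf\to F)[1]$, which also lies in $\C$. So every 0-monomorphism and every 0-epimorphism is normal. But for $f\colon0\to(\Z/4)[1]$ we have $Kf=\Z/2$ and $\coim f=(\Z/2)[1]$, and the kernel of $\coim f\to(\Z/4)[1]$ is $\Z/2$. So $\C$ is not factorisable.
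\end{ex}

\end{document}
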